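\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\hgt}{\mathrm{height}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\sy}[1]{\mathsf{#1}}

\begin{document}

\title{The Complexity of Termination for Rewriting with Right-Flat Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of the termination problems that Bargu\~n\'o, Godoy, Huntingford and Tiwari showed to be PSPACE-hard and decidable in doubly exponential time. For term rewrite systems (TRS) with shallow linear right-hand sides, termination modulo a permutative theory is PSPACE-complete, whereas innermost termination is EXPSPACE-complete, even without equations. For shallow TRS, innermost termination modulo a permutative theory is PSPACE-complete. We also show that decidability of termination does not require a permutative theory: termination of $R$ relative to $S$ is decidable for arbitrary $R$ and $S$ with shallow linear right-hand sides.
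\end{abstract}

\maketitle

\section{Introduction}

A term rewrite system (TRS) terminates if it admits no infinite computation. It is innermost terminating if this holds when arguments must be evaluated before a rule is applied above them. The second property is weaker, as $\{f(a)\to f(a),\ a\to b\}$ shows. One may also let the rules of a second system $S$ be used freely, and ask whether the rules of $R$ can be used infinitely often. This is the problem of relative termination~\cite{Ges}. It includes termination modulo equations such as commutativity.

Termination is undecidable in general. It is decidable for ground TRS~\cite{HL}, even in polynomial time~\cite{Pla}, for right-ground TRS~\cite{Der}, and for several classes with shallow rules~\cite{GT,WS,GHT}. Bargu\~n\'o, Godoy, Huntingford and Tiwari~\cite{BGHT} proved that three problems are decidable modulo permutative theories: termination and innermost termination of right-shallow right-linear TRS, and innermost termination of shallow TRS. Their algorithms take doubly exponential time, their lower bound is PSPACE-hardness, and they asked for the exact complexity. To our knowledge, none of these bounds has been improved since.

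This paper answers their question for all three problems, and extends their decidability theorem for termination.
\begin{enumerate}[(1)]
\item In Section~\ref{sec:plain}, we prove that termination of right-shallow right-linear TRS modulo permutative theories is PSPACE-complete.
\item In Section~\ref{sec:shallow}, we prove the same for innermost termination of shallow TRS.
\item In Section~\ref{sec:relative}, we show that termination of $R$ relative to $S$ is decidable whenever both are right-shallow and right-linear. Thus $S$ may contain rules like $f(x,x)\to x$, and equations like $f(a,b)=a$ that have infinite equivalence classes.
\item In Section~\ref{sec:hard}, we prove that innermost termination of right-shallow right-linear TRS modulo permutative theories is EXPSPACE-complete. By the space hierarchy theorem, it is strictly harder than termination for the same class.
\end{enumerate}

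Uchiyama, Sakai and Sakabe~\cite{USS} extended decidability in another direction, by placing the syntactic conditions on dependency pairs only. Their results concern rewriting without equations or relative rules. Our EXPSPACE lower bound applies to their right-linear right-shallow class, but we claim no upper bounds for their classes. For ground rules, questions close to (3) were solved by L\"oding~\cite{Lod} under the name of recurrent reachability. Techniques taken from earlier work are credited where they are used.

\section{Preliminaries}

We follow the notation of~\cite{BN}. Terms are built from variables and a finite signature $\Sigma$, whose set of constants is $\Sigma_0$. The signature is part of the input, with arities in unary. Variables and constants have height $0$. The \emph{arguments} of $f(t_1,\dots,t_k)$ are $t_1,\dots,t_k$. A term is \emph{shallow} if its variables occur at depth at most $1$, \emph{flat} if its height is at most $1$, and \emph{linear} if no variable occurs twice in it.

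A TRS is a finite set of rules $l\to r$, where $l$ is not a variable and contains all variables of $r$. It is shallow (flat, linear) if both sides of all its rules are. The prefix ``right-'' restricts the condition to right-hand sides. A rule is \emph{collapsing} if $r$ is a variable.

For a pair $R/S$ of TRS, $\to$ denotes a step with $R\cup S$. A derivation is \emph{strict} if it has an $R$-step, and \emph{divergent} if it has infinitely many. A term \emph{terminates} if no divergent derivation starts from it, and $R/S$ terminates if all terms do.

A \emph{permutative theory} is a symmetric, linear, flat TRS $E$ in which the two sides of each rule have the same height and the same variables. Its steps preserve the height and the variables of a term, so the $E$-class $[t]$ of a term $t$ is finite. We call $t$ and $[t]$ \emph{normal} if no member of $[t]$ contains an $R$-redex. In an \emph{innermost} derivation of $R/E$, steps with $E$ are unrestricted, and an $R$-step requires all proper subterms of its redex to be normal. These definitions agree with~\cite{BGHT}.

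We use Savitch's theorem, the standard constructions on tree automata, and the following results.

\begin{fact}[{\cite[Corollary 4.9 and Theorem 7.1]{BGHT}}]\label{f:source}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $R$ be right-flat and $E$ permutative. If $s$ is innermost terminating for $R/E$, then all terms innermost reachable from $s$ have height at most $\hgt(s)+|\Sigma_0|$.
\item Termination and innermost termination of flat right-linear TRS are PSPACE-hard.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{NT,TKS}]\label{f:regular}
The set of terms reachable from a regular set of ground terms by a right-flat right-linear TRS is effectively regular.
\end{fact}

\begin{fact}[\cite{FMR}; see also \cite{Lip,Esp}]\label{f:counter}
The following problem is EXPSPACE-hard. Given $K$ in unary and a deterministic three-counter machine with at most $K$ states, does the machine, started with zero counters, halt while keeping all counters below $2^{2^K}$?
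\end{fact}

\section{Simplifying Assumptions}

All systems that we consider are right-shallow. We may assume that
\begin{enumerate}[({A}1)]
\item all right-hand sides are flat, and
\item $\Sigma$ contains a constant $\bot$ that occurs in no rule.
\end{enumerate}
Assumption (A2) is harmless, because $\bot$ behaves like a variable.

For (A1) we use the flattening of~\cite[Section 3]{BGHT}. For each non-constant ground proper subterm $u=f(u_1,\dots,u_k)$ of a right-hand side, introduce a constant $c_u$ and an \emph{unfolding rule} $c_u\to f(c_{u_1},\dots,c_{u_k})$, where $c_a=a$ for a constant $a$. Replace each ground argument $u$ of an original right-hand side by $c_u$. For relative termination, put the unfolding rules in $S$. Modulo a permutative theory $E$, put them in $R$.

An old step is simulated by the modified rule followed by unfolding. Conversely, replacing each $c_u$ by $u$ maps new derivations to old ones and deletes only unfolding steps. In the permutative case, consider the sum of the sizes of $u$ over all occurrences of new constants $c_u$. Unfolding decreases it and $E$ preserves it, so divergence survives the deletion. Both translations respect innermost rewriting: terms containing new constants are not normal, and normality of the other terms is unchanged. The transformation takes polynomial time and preserves right-linearity and shallowness.

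From now on $n=|\Sigma_0|$, and $m$ is the maximal arity.

\section{Right-Flat TRS}\label{sec:flat}

In this section $R\cup S$ is right-flat. When $S$ is a permutative theory, all statements and proofs also apply to innermost rewriting.

Consider a step at position $q$ with a rule $l\to r$. A position that is not strictly below $q$ is its own \emph{descendant}. If $l|_u$ is a variable $x$, the descendants of $q.u.w$ are the positions $q.u'.w$ with $r|_{u'}=x$. Other positions have no descendant. \emph{Ancestor} is the converse notion, and both notions extend to derivations. The following properties are immediate.
\begin{enumerate}[(D1)]
\item If $p'$ is a descendant of $p$ along $s\to^*t$, then $|p'|\le|p|$. Moreover $s|_p\to^*t|_{p'}$, by the steps that occur at or below the successive descendants of $p$.
\item A position with no ancestor in the preceding term holds a constant argument of $r$. We say that the step \emph{creates} this constant.
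\item With right-linear rules, a position has at most one descendant in each later term. These descendants form its \emph{line}.
\end{enumerate}

In the spirit of~\cite{AG}, we call a divergent derivation \emph{minimal} if all proper subterms of all its terms terminate. A constant $c$ is \emph{recursive} if there is a strict derivation $c\to^*C[c]$ with a non-empty context $C$.

\begin{lemma}\label{l:minimal}
A minimal derivation has infinitely many root steps, and none of them is collapsing. Only finitely many $R$-steps occur at or below any sequence of successive descendants of a non-root position.
\end{lemma}
\begin{proof}
If any of these claims failed, a proper subterm of one of the terms would start a divergent derivation.
\end{proof}

\begin{lemma}\label{l:dichotomy}
$R/S$ is non-terminating if and only if there is a recursive constant or a minimal derivation.
\end{lemma}
\begin{proof}
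Either condition clearly implies non-termination. Suppose that $R/S$ is non-terminating and has no minimal derivation.

We claim that every non-terminating term reaches a term that has a non-terminating constant as a proper subterm. Take a non-terminating subterm of least height, and a divergent derivation from it. This derivation is not minimal, so there is a first term in it, other than the initial one, with a non-terminating subterm at a non-root position $p$. By (D1), an ancestor of $p$ would be such a position in the preceding term. So $p$ has no ancestor, and (D2) proves the claim.

In particular, non-terminating constants exist. Each of them strictly reaches a non-terminating term, and hence a term properly containing a non-terminating constant. When we iterate this, some constant repeats, and that constant is recursive.
\end{proof}

A term is \emph{generated} if it is reachable from a constant. Generated terms are ground, and by (D1) and (D2) their subterms are generated. The next lemma is a variant of~\cite[Lemma 6.3]{BGHT}.

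\begin{lemma}\label{l:generated}
Let $R\cup S$ be right-linear. If there is a minimal derivation, then there is one in which all arguments of all terms are generated.
\end{lemma}
\begin{proof}
Let $t_0\to t_1\to\cdots$ be minimal. By (D1) and Lemma~\ref{l:minimal}, there is an $N$ such that the line of each non-root position of $t_0$ either ends before $t_N$, or is infinite and from $t_N$ on has two properties: no $R$-step occurs at or below it, and it carries only generated or only non-generated terms. By (D2), every non-generated argument of $t_i$, $i\ge N$, lies on one of these infinite lines.

Replace all such arguments by $\bot$. A step inside a generated argument is kept. A step inside any other argument is an $S$-step, and it disappears. In a root step $l\sigma\to r\sigma$, each non-generated argument has a descendant, so it is matched by a variable of $l$. The other arguments have only generated subterms. Hence the step becomes $l\sigma'\to r\sigma'$, where $\sigma'$ replaces the non-generated values of $\sigma$ by $\bot$. Since $\bot$ is normal, innermost steps remain innermost. The resulting derivation is as required.
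\end{proof}

\section{Termination of Right-Flat Right-Linear TRS}\label{sec:plain}

Let $R$ be right-flat and right-linear, and let $E$ be a permutative theory. All terms in this section are ground. Terms reachable from a constant may have exponential size, so we will store only information about which constants reach them. This information is computed level by level.

We define sets $L_j(c)$ and \emph{macro steps} $\Rightarrow_j$ together. Put $L_0(c)=\{c\}$. For a rule $l\to r$ of $R\cup E$, write $l\sigma\Rightarrow_j t$ if $t$ arises from $r\sigma$ by replacing each occurrence of a constant $d$ as an argument of $r$ by some term of $L_j(d)$. Put
\[
L_{j+1}(c)=\{t\mid c\Rightarrow_j^*t\}.
\]
By induction, $L_j(c)\subseteq L_{j+1}(c)$, and the terms of $L_j(c)$ are reachable from $c$ and have height at most $j$. For the last claim, note that $\Rightarrow_j$ preserves the property of having height at most $j+1$.

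As is usual for right-linear rules (compare~\cite{Der}), steps below the root that follow a macro step can be \emph{pushed back} through it. A step inside the value of a variable $x$ is done beforehand, in all copies of $\sigma(x)$ in $l\sigma$. This is correct because $x$ occurs only once in $r$. A step inside the replacement of a constant is absorbed into that replacement.

\begin{lemma}\label{l:levels}
If $c\to^*t$, then $t\in L_j(c)$ for some $j$.
\end{lemma}
\begin{proof}
A \emph{parallel step} contracts redexes at pairwise parallel positions. We show by induction on $j$ that a parallel step leads from $L_j(c)$ into $L_{j+1}(c)$. This is clear for $j=0$. Consider $c\Rightarrow_j^*t$ followed by a parallel step. If it is a root step, append it as a macro step. Otherwise push it back through the macro steps one at a time. Each time, what remains is a parallel step below the root, and by the induction hypothesis the new replacements lie in the sets $L_{j+1}(d)$. Nothing remains when we arrive at the constant $c$. So the result lies in $L_{j+2}(c)$.
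\end{proof}

We say that $c$ \emph{calls} $d$ if the constant $d$ is an argument of a term of $L_{n+1}(c)$.

\begin{lemma}\label{l:calls}
If the call relation has a cycle, then $R/E$ is non-terminating. Otherwise, $L_n(c)$ is the set of all terms reachable from $c$, for every $c$, and no constant is recursive.
\end{lemma}
\begin{proof}
A cycle gives $c\to^*C[c]$ with $C$ non-empty. This derivation is strict because $E$ preserves height.

Suppose that $L_{j+1}(c)\ne L_j(c)$, where $1\le j\le n$. Then some sequence of macro steps $\Rightarrow_j$ from $c$ replaces a constant $d$ by a term of $L_j(d)\setminus L_{j-1}(d)$. Stopping at that macro step and leaving $d$ in place shows that $c$ calls $d$. Thus $L_{n+1}(c)\ne L_n(c)$ yields a chain of calls through $n+1$ constants, and hence a cycle.

If there is no cycle, all the sets $L_j(c)$ are therefore stationary from $j=n$ on, and Lemma~\ref{l:levels} applies. Generated terms then have height at most $n$, so no constant is recursive.
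\end{proof}

The \emph{type} and the \emph{profile} of $t=f(t_1,\dots,t_k)$, $k\ge0$, at level $j$ are
\[
\tau_j(t)=\{(c,i)\mid i\le j,\ t\in L_i(c)\},\qquad
\langle t\rangle_j=f(\tau_j(t_1),\dots,\tau_j(t_k)).
\]
Let $Q_j$ be the set of level-$j$ types of terms of height at most $j$. We will show that $\tau_j(t)=\delta_j(\langle t\rangle_j)$ for a function $\delta_j$. Types are thus the states of a deterministic tree automaton. As in~\cite{NT}, determinism is what lets us handle non-linear left-hand sides.

Given $\delta_j$, an assignment $\alpha$ of types to variables extends to terms by means of $\delta_j$, and we define a graph $G_j$ as follows. Its vertices are the expressions $f(A_1,\dots,A_k)$ with all $A_i\in Q_j$. There is an edge from $v$ to $w$ if, for some rule $f(l_1,\dots,l_k)\to r$ of $R\cup E$ and some $\alpha$ with values in $Q_j$, we have $v=f(\alpha(l_1),\dots,\alpha(l_k))$ and one of the following holds:
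\begin{itemize}
\item $r$ is a variable and $\delta_j(w)=\alpha(r)$;
\item $r=g(r_1,\dots,r_h)$ and $w=g(B_1,\dots,B_h)$, where $B_i=\alpha(r_i)$ if $r_i$ is a variable, and $(r_i,j)\in B_i$ if $r_i$ is a constant.
\end{itemize}

\begin{lemma}\label{l:graph}
For every $j$, the function $\delta_j$ exists and the following hold.
\begin{enumerate}[\rm(a)]
\item If $s\Rightarrow_jt$ and $\hgt(s)\le j+1$, then $G_j$ has an edge from $\langle s\rangle_j$ to $\langle t\rangle_j$, given by the same rule.
\item If a rule gives an edge from $v$ to $\langle t\rangle_j$, then $s\Rightarrow_jt$ with that rule for some $s$ with $\langle s\rangle_j=v$.
\item $t\in L_{j+1}(c)$ if and only if $G_j$ has a path from $c$ to $\langle t\rangle_j$.
\end{enumerate}
For $j\le n$, polynomial space suffices to compute $\delta_j$ and to decide membership in $Q_j$ and reachability in $G_j$.
\end{lemma}
\begin{proof}
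We use induction on $j$. Put $\delta_0(c)=\{(c,0)\}$ for constants $c$, and let $\delta_0$ be empty elsewhere. Assume that $\delta_j$ exists.

For (a), take $\alpha(x)=\tau_j(\sigma(x))$, where $\sigma$ is the substitution of the macro step.

For (b), let $l\to r$ and $\alpha$ give the edge. Put $\sigma(x)=t|_p$ if $r|_p=x$, which is unambiguous by right-linearity. For any other variable $x$ of $l$, let $\sigma(x)$ be a term of type $\alpha(x)$. Then $\tau_j(\sigma(x))=\alpha(x)$ for all variables $x$ of $l$. Hence $\langle l\sigma\rangle_j=v$, and $l\sigma\Rightarrow_jt$.

Part (c) follows from (a), and from (b) applied backwards along the path, since $c$ is the only term with profile $c$. By (c), $\langle t\rangle_j$ determines $\tau_{j+1}(t)$. Since $\langle t\rangle_{j+1}$ determines $\langle t\rangle_j$, this defines $\delta_{j+1}$.

For $j\le n$, types, vertices and assignments have polynomial size. To test whether $A$ is the level-$j$ type of a term of height at most $h$, enumerate the expressions $v=f(A_1,\dots,A_k)$ with $\delta_j(v)=A$, and test each $A_i$ recursively for height $h-1$. For $h=0$, try only constants. This decides membership in $Q_j$. Edges are tested by enumerating rules and assignments, and paths by Savitch's algorithm. Then (c) computes $\delta_{j+1}$. Apart from its calls to the others, each of these procedures uses space bounded by one fixed polynomial, and calls are nested to depth $O(n^2)$.
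\end{proof}

An edge of $G_n$ is \emph{strict} if it is given by a rule of $R$, or by a rule with a constant argument $r_i$ such that $B_i$ contains a pair $(d,n)\notin\tau_n(r_i)$.

\begin{lemma}\label{l:cycle}
Suppose that the call relation is acyclic. Then $R/E$ is non-terminating if and only if $G_n$ has a closed path containing a strict edge and a vertex $f(A_1,\dots,A_k)$ with all $A_i$ non-empty.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:calls}, $(d,n)\in\tau_n(t)$ means that $d\to^*t$.

$\Leftarrow$: The macro step that Lemma~\ref{l:graph}(b) provides for a strict edge expands to a strict derivation. This is clear for a rule of $R$. In the other case, the replacement $t_i$ of $r_i$ is reachable from $d$ while $r_i$ is not. As $E$ is symmetric, the derivation $r_i\to^*t_i$ must use $R$.

Start with a term whose profile is $f(A_1,\dots,A_k)$ and go backwards $N$ times around the closed path. We obtain a term with the same profile that starts a derivation with at least $N$ steps of $R$. This term is reachable from $f(c_1,\dots,c_k)$, for fixed constants $c_i$ with $(c_i,n)\in A_i$. Since $E$-classes are finite, the relation $\to_E^*\to_R\to_E^*$ is finitely branching. By K\"onig's lemma, $f(c_1,\dots,c_k)$ is non-terminating.

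$\Rightarrow$: By Lemmas~\ref{l:calls}, \ref{l:dichotomy} and~\ref{l:generated}, there is a minimal derivation whose arguments are all generated. Take a finite prefix of it. Regard its root steps as macro steps and, working from the end, push back all other steps. We obtain steps below the root followed by a sequence $s_0\Rightarrow_n s_1\Rightarrow_n\cdots\Rightarrow_n s_N$ that uses the original root rules. All arguments of the $s_i$ are generated, and so have height at most $n$. Their profiles form a path in $G_n$ on which all components of all vertices are non-empty. It suffices to show that, as the prefix grows, these paths contain arbitrarily many strict edges, for then a strict edge repeats.

This is clear if infinitely many root steps use $R$. Otherwise we discard an initial segment and assume that all root steps use $E$. Such steps neither copy nor merge arguments. So each argument lies on a unique maximal line at depth $1$. This line begins in the first term or with a created constant $c$. It is infinite, or it ends when it is matched by a constant $d$ of a left-hand side.

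At most $2m$ of these lines begin in the first term or are infinite. By Lemma~\ref{l:minimal}, each line has finitely many $R$-steps. Hence infinitely many lines describe a strict derivation $c\to^*d$. Here $d\not\to^*c$, because $c$ terminates. If such a line ends within the prefix, then after pushing back, the macro step that creates $c$ replaces it by $d$. Its edge is therefore strict. A step creates at most $m$ constants, so the number of strict edges is unbounded.
\end{proof}

\begin{thm}\label{t:plain}
Termination of right-shallow right-linear TRS modulo permutative theories is PSPACE-complete.
\end{thm}
\begin{proof}
A constant $c$ calls $d$ exactly when $G_n$ has a path from $c$ to a vertex with $(d,0)$ in one of its components. By Lemma~\ref{l:graph}, the conditions of Lemmas~\ref{l:calls} and~\ref{l:cycle} can thus be tested in polynomial space. Hardness is Fact~\ref{f:source}(b).
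\end{proof}

\section{Innermost Termination of Shallow TRS}\label{sec:shallow}

Let $R$ be shallow and right-flat, and let $E$ be a permutative theory. All derivations in this section are innermost. We use levels again. Since normality may depend on arguments being different, we must now also count the normal forms of each type.

An \emph{atom} is the $E$-class of a constant or of a normal term. Let $D$ consist of the classes of the constants and of the normal ground proper subterms of left-hand sides. The other atoms are \emph{anonymous}, and they are all normal. An \emph{expression} has the form $f(u_1,\dots,u_k)$, with $k\ge1$ and atoms $u_i$. A \emph{configuration} is an atom or an expression. It denotes an $E$-class in the obvious way.

We define sets $L_j(c)$ of atoms, starting with $L_0(c)=\{[c]\}$. There are two kinds of \emph{moves of level $j$} between configurations.
\begin{itemize}
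\item A \emph{root move} leads from $l\sigma$ to $r\sigma$, where $l\to r\in R\cup E$ and $\sigma$ maps variables to atoms. Constants and ground arguments in the rule are read as their classes, which must lie in $D$. For a rule of $R$, all arguments of $l\sigma$ must be normal.
\item An \emph{evaluation move} replaces an argument $[c]$ by an atom $u\in L_j(c)$.
\end{itemize}
Let $L_{j+1}(c)$ consist of the atoms denoted by configurations reachable from $[c]$ by moves of level $j$. A move is \emph{strict} if it uses a rule of $R$, or if it is an evaluation move with $u\ne[c]$. By induction, the sets $L_j(c)$ increase with $j$, and each move is realized by a derivation between any two terms that its sides denote. This derivation can be taken strict if the move is strict.

Two expressions denote the same class exactly when root moves with $E$ connect them. These moves preserve the set of anonymous arguments. So we can speak of the anonymous arguments of a ground anonymous atom. Its \emph{rank} is one plus the maximal rank of these arguments, or $1$ if there are none. By induction, anonymous atoms in $L_j(c)$ are ground and have rank at most $j$.

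We next turn derivations into sequences of moves. After a collapsing root step the term is normal and its class stays fixed, so we stop at the first such step. An \emph{evaluation} of an argument begins when an $R$-step is applied to a constant argument. An \emph{initial} evaluation begins at each argument of the first term whose class is not an atom. An evaluation ends as soon as the class of its argument is an atom. Until then the argument is neither normal nor constant, so every root step uses $E$ and merely moves it. Every $R$-step below the root belongs to an evaluation.

The \emph{trace} of the derivation records each argument by its class, except during evaluations. An evaluation that began at $c$ is recorded as $[c]$ until it ends. An initial evaluation is recorded as the atom in which it ends, or as $[\bot]$ if it never ends. Root steps become root moves. The only other changes in the trace occur at the ends of non-initial evaluations.

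\begin{lemma}\label{l:trace}
If $c\to^*t$ and $[t]$ is an atom, then $[t]\in L_j(c)$ for some $j$. Hence every change in a trace is a move of some level.
\end{lemma}
\begin{proof}
Use induction on the length of $c\to^*t$. Its completed evaluations are shorter derivations from constants to atoms, so they give evaluation moves. No evaluation is in progress at the end. Thus the trace leads by moves from $[c]$ to a configuration denoting $[t]$.
\end{proof}

Put $\tau_j(u)=\{(c,i)\mid i\le j,\ u\in L_i(c)\}$. Let $Q_j$ be the set of non-empty level-$j$ types of anonymous atoms. The level-$j$ \emph{profile} of an expression records its root symbol, its arguments from $D$ with their places, the equalities between its anonymous arguments, and their level-$j$ types.

\begin{lemma}\label{l:atoms}
The level-$j$ profile of an expression $e$ determines whether $e$ denotes an anonymous atom $v$ and, if so, determines $\tau_{j+1}(v)$. For $j\le n$, polynomial space suffices to compute this information, to compute the level-$j$ types of the atoms of $D$, and to decide membership in $Q_j$.
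\end{lemma}
\begin{proof}
\emph{Normality.} The class of $e$ is normal exactly when every expression connected to $e$ by $E$-moves has only normal arguments and admits no root move with $R$. It belongs to $D$ exactly when $e$ is connected to an expression for a non-constant member of $D$. Both tests depend only on the profile and take polynomial space. The same tests construct $D$ itself, by treating the ground subterms of left-hand sides in order of height.

\emph{Types.} By induction on $j$, the profile determines $\tau_j(v)$, which is empty for $j=0$. Form a set $X$ of \emph{names} as the disjoint union of $D$, of $Q_j$, of the set of anonymous arguments of $e$, and of $\{v\}$. Each name has a known level-$j$ type, the type of $A\in Q_j$ being $A$. Names outside $D$ count as normal. Moves of level $j$ are then defined over names just as over atoms.

Map names to atoms by sending $A\in Q_j$ to some anonymous atom of type $A$ and fixing the rest. Map atoms to names by fixing $D$, $v$ and the arguments of $e$, and sending any other atom to its type, or to $[\bot]$ if that type is empty. Both maps fix $D$, preserve normality, and do not shrink types. Since no move requires two atoms to be different, both maps preserve moves. Hence $v\in L_{j+1}(c)$ exactly when moves over $X$ lead from $[c]$ to $v$ or to $e$.

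This is a reachability question in a graph that is determined by the profile and has vertices of polynomial size. The types of the atoms of $D$ are obtained by the same search over the names $D\sqcup Q_j$.

\emph{Counting.} We adapt the bounded counting used by Bogaert and Tison~\cite{BT} for automata with tests between siblings. Fix $j$. Let $\nu_h(A)$ be the number of ground anonymous atoms of rank at most $h$ and level-$j$ type $A$, truncated at $m+1$. Thus $\nu_0=0$, and $A\in Q_j$ exactly when $A\ne\emptyset$ and $\nu_j(A)>0$.

For each $A$, choose $\nu_h(A)$ such atoms. We claim that $\nu_{h+1}(B)$ is the number, truncated at $m+1$, of anonymous atoms of type $B$ denoted by expressions over $D$ and the chosen atoms.

This is clear unless some atom of type $B$ and rank at most $h+1$ has an anonymous argument that was not chosen. Let $A$ be the type of that argument, so that $\nu_h(A)=m+1$. The atom has $k$ distinct anonymous arguments of type $A$, with $1\le k\le m$. In an expression for it, replace the anonymous arguments injectively by chosen atoms of the same types. This is possible because, for each type, either all atoms of rank at most $h$ or $m+1$ of them were chosen. The profile is unchanged, so the result denotes an anonymous atom of type $B$. There are $\binom{m+1}{k}\ge m+1$ choices for its set of anonymous arguments of type $A$, and different sets give different atoms. So both numbers in the claim equal $m+1$.

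To compute $\nu_{h+1}(B)$, name the chosen atoms by the pairs $(A,i)$ with $1\le i\le\nu_h(A)$, and check such names recursively. Enumerate all tuples of at most $m+1$ expressions over these names and $D$. Test whether they denote anonymous atoms of type $B$ and are pairwise unconnected by $E$-moves.

As in Lemma~\ref{l:graph}, each procedure uses polynomial local space, and calls are nested to depth $O(n^2)$.
\end{proof}

\begin{thm}\label{t:shallow}
Innermost termination of shallow TRS modulo permutative theories is PSPACE-complete.
\end{thm}
\begin{proof}
Let $G$ be the graph of level-$n$ moves over the names $D\sqcup Q_n$. Maps between names and atoms are defined as in the previous proof. They preserve moves and their strictness, since the result of an evaluation move has a non-empty type.

Say that $c$ \emph{calls} $d$ if $G$ has a path from $[c]$ to an expression with an argument $[d]$. A cycle of calls gives a recursive constant. A cycle of $G$ containing a strict move gives a strict derivation $t\to^*t$. By Lemma~\ref{l:atoms}, both kinds of cycle can be detected in polynomial space. We show that $R/E$ is innermost terminating if neither exists.

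If $L_{j+1}(c)\ne L_j(c)$ with $1\le j\le n$, then $c$ calls some $d$ with $L_j(d)\ne L_{j-1}(d)$. So, as in Lemma~\ref{l:calls}, the sets $L_j(c)$ are stationary from $j=n$ on. By Lemma~\ref{l:trace}, all traces then map to paths in $G$.

Consider a derivation from a constant $c$, up to its first collapsing root step. Since the rules are shallow, every argument descends from a constant created by a root step, and $c$ calls that constant. By induction along the acyclic call relation, the terms reachable from $c$ have bounded height. Thus no constant is recursive.

By Lemma~\ref{l:dichotomy}, it remains to exclude a minimal derivation. In such a derivation, at most $2m$ evaluations are initial or never end, and by Lemma~\ref{l:minimal} they contain finitely many $R$-steps. Every other evaluation is a finite strict derivation from a terminating constant $c$. It cannot end in $[c]$, so it gives a strict move. Root steps with $R$ give strict moves too. The trace therefore has infinitely many strict moves, and the finite graph $G$ has a cycle containing one. This is a contradiction.

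Hardness is Fact~\ref{f:source}(b).
\end{proof}

\section{Relative Termination of Right-Flat Right-Linear TRS}\label{sec:relative}

Let $R$ and $S$ be arbitrary right-flat right-linear TRS. All terms in this section are ground. A terminating term may now reach terms of unbounded height, and K\"onig's lemma no longer applies. For example, let
\begin{align*}
R&=\{f(s(x),x)\to g(x,b),\ \ g(s(x),x)\to f(x,a)\},\\
S&=\{a\to s(a),\ \ a\to0,\ \ b\to s(b),\ \ b\to0\}.
\end{align*}
Derivations from $f(a,b)$ can have any finite number of $R$-steps. Yet this term terminates, because the first $R$-step must bind $x$ to a numeral $s^k(0)$, which is then counted down. We will characterize non-termination by cycles in which placeholders stand for terms of a given type.

The \emph{full type} $\kappa(t)$ consists of the constants $c\in\Sigma_0$ with $c\to^*t$, together with a symbol $c^+$ for each $c$ that reaches $t$ strictly. Note that $s\to^*t$ implies $\kappa(s)\subseteq\kappa(t)$.

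Let $\mathbf B=(B_1,\dots,B_k)$ be a tuple of full types of terms. Introduce new constants $z_1,\dots,z_k$. Add the rule $c\to z_i$ to $S$ when $c\in B_i$, and also to $R$ when $c^+\in B_i$. Write $\to_{\mathbf B}$ for the steps of this extended system. Write $\kappa_{\mathbf B}$ for its full types, still taken over $\Sigma_0$. The following is immediate.
\begin{quote}
$(*)$ Let $u_1,\dots,u_k$ be $\Sigma$-terms with $B_i\subseteq\kappa(u_i)$. Replacing each $z_i$ by $u_i$ turns derivations of the extended system into derivations of $R/S$, and strict ones into strict ones.
\end{quote}

A \emph{mask} of a $\Sigma$-term $t$ is a set $P$ of pairwise parallel positions, in which each $p$ carries an index $i$ with $\kappa(t|_p)\subseteq B_i$. The term $t^P$ is obtained by putting $z_i$ at each position of $P$ with index $i$.

\begin{lemma}\label{l:mask}
Let $s\to^*t$ be a derivation and $P$ a mask of $t$. There are a mask $P'$ of $s$ and a derivation $s^{P'}\to_{\mathbf B}^*t^P$ with the following properties.
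\begin{enumerate}[\rm(a)]
\item Each position of $P'$ has a descendant in $P$ with the same index.
\item A position of $s$ with a descendant at or below a position of $P$ is itself at or below a position of $P'$.
\item The new derivation is strict if the given one has an $R$-step that is not at or below the line of any position of $P'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct masks backwards. Consider a single step at a position $q$, with rule $l\to r$ and substitution $\sigma$.

If $q$ is at or below a position of $P$, take $P'=P$ and drop the step. This is a mask because full types grow along derivations. We have $s^{P'}=t^P$, and (a) and (b) are clear.

Otherwise, each position of $P$ is parallel to $q$, or lies in the value of a variable of $r$, or holds a created constant. Let $P'$ consist of all ancestors of positions of $P$, with the same indices. As $r$ is linear, the positions of the second kind define one masked version $\sigma'(x)$ of each $\sigma(x)$, and $s^{P'}|_q=l\sigma'$. Apply $l\to r$ there. Then apply $c\to z_i$ at each created constant $c$ that is masked with index $i$. This rule exists since $c\in\kappa(c)\subseteq B_i$, and we use its copy in $R$ whenever $c^+\in B_i$. The result is $t^P$. Property (a) holds by definition. For (b), a position of $P$ at or above a position in a copy of $\sigma(x)$ lies in that copy, because $r$ is flat. So it is masked in every copy of $\sigma(x)$ in $l\sigma$. Positions parallel to $q$ are unaffected.

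Properties (a) and (b) are preserved when steps are composed. For (c), the $R$-step in question is either kept, and we are done, or it occurs at or below a masked position with some index $i$. Follow this position backwards through the masks. By hypothesis we do not arrive in $P'$, so we arrive at a created constant $c$ that is masked with index $i$. By (D1), $c$ strictly reaches the masked subterm just after the $R$-step. Hence $c^+\in B_i$, and the step $c\to z_i$ that we inserted is an $R$-step.
\end{proof}

A \emph{certificate} consists of a symbol $f$ of some arity $k\ge0$, a tuple $\mathbf B$ as above, a set $I\subseteq\{1,\dots,k\}$, and terms $s_1,\dots,s_k$ over $\Sigma\cup\{z_j\mid j\in I\}$, such that
\begin{enumerate}[(C1)]
\item $s_i\in\{z_j\mid j\in I\}$ for every $i\in I$;
\item $B_i\subseteq\kappa_{\mathbf B}(s_i)$ for every $i$;
\item there is a strict derivation $f(s_1,\dots,s_k)\to_{\mathbf B}^*f(z_1,\dots,z_k)$.
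\end{enumerate}

\begin{lemma}\label{l:sound}
If there is a certificate, then $R/S$ has a strict derivation $t\to^*t$.
\end{lemma}
\begin{proof}
For each full type $B$ that occurs, fix a $\Sigma$-term $w_B$ of that type. For $i\in I$ write $s_i=z_{\pi(i)}$. By (C2) and $(*)$, applied with the terms $w_{B_j}$, we have $B_i\subseteq B_{\pi(i)}$. So the sequence $B_i,B_{\pi(i)},B_{\pi^2(i)},\dots$ increases to a final value $B$, and we put $u_i=w_B$. Then $u_i=u_{\pi(i)}$ and $B_i\subseteq\kappa(u_i)$ for all $i\in I$.

For $i\notin I$, obtain $u_i$ from $s_i$ by replacing $z_j$ by $u_j$ for all $j\in I$. Then $B_i\subseteq\kappa(u_i)$ by (C2) and $(*)$, applied with $u_j$ for $j\in I$ and $w_{B_j}$ for $j\notin I$.

We may now apply $(*)$ to (C3) with $u_1,\dots,u_k$. Both ends of the derivation become $f(u_1,\dots,u_k)$.
\end{proof}

\begin{lemma}\label{l:complete}
If there is a minimal derivation, then there is a certificate.
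\end{lemma}
\begin{proof}
By Lemma~\ref{l:generated}, there is a ground minimal derivation $t_0\to t_1\to\cdots$. Call an argument position \emph{persistent} if it has a descendant of depth $1$ in every later term. Infinitely many terms of the derivation share the same root symbol $f$, the same tuple $\mathbf B$ of full types of arguments, and the same set $I$ of persistent positions. Let $t_\mu$ be one of them. By (D1) and Lemma~\ref{l:minimal}, we can choose another one, $t_\nu$, so late that
\begin{enumerate}[(i)]
\item every line that starts at a non-root position of $t_\mu$ and reaches $t_\nu$ is infinite and has constant depth from $t_\nu$ on, and
\item some $R$-step between $t_\mu$ and $t_\nu$ is not at or below the line of any non-root position of $t_\mu$.
\end{enumerate}

Mask each argument position $i$ of $t_\nu$ with index $i$, and apply Lemma~\ref{l:mask} to $t_\mu\to^*t_\nu$. By (a), the root of $t_\mu$ is not masked, so $t_\mu^{P'}=f(s_1,\dots,s_k)$. By (a) and (i), only indices from $I$ occur in $P'$. Each $i\in I$ has a masked descendant in $t_\nu$, so $i\in P'$ by (b). This gives (C1). Property (c) and (ii) give (C3).

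For (C2), recall that $B_i=\kappa(t_\mu|_i)$. If $s_i=z_j$, then $B_i\subseteq B_j\subseteq\kappa_{\mathbf B}(z_j)$. Otherwise $s_i$ arises from $t_\mu|_i$ by a mask that avoids the root. Apply Lemma~\ref{l:mask} with this mask to any derivation $c\to^*t_\mu|_i$. By (a), the resulting mask of $c$ is empty. So $c\to_{\mathbf B}^*s_i$, and by (c) this derivation is strict if the given one is.
\end{proof}

\begin{thm}\label{t:relative}
Termination of $R/S$ is decidable for right-shallow right-linear TRS $R$ and $S$.
\end{thm}
\begin{proof}
By Lemmas~\ref{l:dichotomy}, \ref{l:sound} and~\ref{l:complete}, $R/S$ is non-terminating exactly when there is a recursive constant or a certificate.

The image of a regular set $L$ under one step of a right-linear TRS is effectively regular. Indeed, take a complete deterministic automaton for $L$ all of whose states are reached by terms. A new automaton guesses the position of the step, the rule $l\to r$, and a state for each variable of $l$. It checks that the subterm there is an instance of $r$ with these states, and continues upwards from the state of $l$. No equality test is needed, since $r$ is linear. Together with Fact~\ref{f:regular}, this shows that the set of terms strictly reachable from $L$ is effectively regular. This holds for $R/S$ and for each extended system.

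We can therefore decide whether a constant is recursive, and compute the finite set of full types that occur. For each of the finitely many choices of $f$, $\mathbf B$ and $I$, the terms $f(s_1,\dots,s_k)$ over $\Sigma\cup\{z_j\mid j\in I\}$ that satisfy (C1) and (C2) form an effectively regular set. It remains to test whether $f(z_1,\dots,z_k)$ is strictly reachable from this set.
\end{proof}

\section{Innermost Termination is EXPSPACE-Complete for Right-Flat Right-Linear TRS}\label{sec:hard}

All derivations in this section are innermost. For the lower bound we take $E=\emptyset$ and reduce from the problem of Fact~\ref{f:counter}.

We first explain the idea. A right-linear rule that tests two terms for equality can keep only one of them. Under the innermost strategy, however, we can test that two terms are \emph{different} and keep both. Given a rule $d(x,x)\to\#$, the rule $p(x,y,d(x,y))\to p'(x,y)$ applies only when $x\ne y$, and its third argument can be guessed from a constant. If we can enumerate a finite domain, such tests determine an element of it by excluding all the others. This lets us enumerate pairs of elements, and so squares the size of the domain. Repeated squaring, as in Lipton's lower bound for Petri nets~\cite{Lip}, gives counters of doubly exponential range.

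Let $T_0=\{0,1\}$ and $T_{i+1}=\{b(u,v)\mid u,v\in T_i\}$. Then $T_i$ has $N_i=2^{2^i}$ elements. We identify them with $0,\dots,N_i-1$, reading $b(u,v)\in T_{i+1}$ as $uN_i+v$. A \emph{value} of a constant $c$ is a normal form reachable from $c$. We use a binary symbol $g$ to form pairs, and put
\[
\Rel(c)=\{(u,v)\mid g(u,v)\text{ is a value of }c\}.
\]
No left-hand side will have $0$, $1$, $\#$, $b$ or $g$ at its root.

In the rules below, $0\le i<K+2$ and $a\in\{1,2\}$. Names in sans serif are constants, and $X,Y,x,y,z,t$, possibly with primes or subscripts, are variables. The first group generates numbers and disequalities:
\begin{gather*}
\sy{any}_0\to0,\quad \sy{any}_0\to1,\quad \sy{min}_0\to0,\quad
\sy{max}_0\to1,\quad \sy{suc}_0\to g(0,1),\\
\sy e_{i+1}\to b(\sy e_i,\sy e_i)\quad\text{for }\sy e\in\{\sy{any},\sy{min},\sy{max}\},\\
\sy{ne}_{a,i}\to d_a(\sy{any}_{i+1},\sy{any}_i),\qquad
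d_a(b(x_1,x_2),x_a)\to\#.
\end{gather*}
The second group excludes candidates for $X|_a$, from below and from above:
\begin{align*}
\sy{ge}_{a,i}&\to U_{a,i}(\sy{any}_{i+1},\sy{min}_i),\\
U_{a,i}(X,y)&\to g(X,y),\\
U_{a,i}(X,y)&\to U'_{a,i}(X,y,\sy{ne}_{a,i},\sy{suc}_i),\\
U'_{a,i}(X,y,d_a(X,y),g(y,y'))&\to U_{a,i}(X,y'),\\[1ex]
\sy{le}_{a,i}&\to V_{a,i}(\sy{any}_{i+1},\sy{max}_i),\\
V_{a,i}(X,y)&\to g(X,y),\\
V_{a,i}(X,y)&\to V'_{a,i}(X,y,\sy{ne}_{a,i},\sy{suc}_i),\\
V'_{a,i}(X,y,d_a(X,y),g(y',y))&\to V_{a,i}(X,y').
\end{align*}
The third group builds the projections and the next successor relation:
\begin{gather*}
\sy{pr}_{a,i}\to h(\sy{ge}_{a,i},\sy{le}_{a,i}),\qquad
h(g(X,y),g(X,y))\to g(X,y),\\
\sy{suc}_{i+1}\to H(\sy{pr}_{1,i},\sy{pr}_{2,i},\sy{pr}_{1,i},\sy{pr}_{2,i},
\sy{suc}_i,\sy{max}_i,\sy{min}_i),\\
H(g(X,x),g(X,y),g(Y,x),g(Y,y'),g(y,y'),z,z')\to g(X,Y),\\
H(g(X,x),g(X,y),g(Y,x'),g(Y,y'),g(x,x'),y,y')\to g(X,Y).
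\end{gather*}

Call a symbol $F$ \emph{safe} if $F(v_1,\dots,v_k)$ terminates for all normal terms $v_1,\dots,v_k$. If all symbols are safe, then all terms terminate, by structural induction. Indeed, an infinite derivation from a term with terminating arguments has a first root step, and at that step the arguments are normal. Note also that if a root step creates only safe constants, then only finitely many steps can precede the next root step. At that step, the created constants have been replaced by values, and the other arguments are unchanged.

\begin{lemma}\label{l:succ}
All symbols introduced so far are safe. For $0\le i\le K+2$,
\[
\Rel(\sy{suc}_i)=\{(y,y')\in T_i\times T_i\mid y'=y+1\}.
\]
\end{lemma}
\begin{proof}
The symbols without rules are safe. So are $d_a$, $h$ and $H$, since their rules produce normal forms. The constants $\sy{any}_i$, $\sy{min}_i$ and $\sy{max}_i$ are safe, and their values are, respectively, all elements, the least element and the greatest element of $T_i$. Hence $\sy{ne}_{a,i}$ is safe. Its values are $\#$ and the terms $d_a(X,y)$ with $X\in T_{i+1}$, $y\in T_i$ and $X|_a\ne y$.

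We proceed by induction on $i$. The claims about $\sy{suc}_0$ are clear. Assume them for $\sy{suc}_i$. From $U_{a,i}(X,y)$ with normal arguments, a passage through $U'_{a,i}$ back to $U_{a,i}$ is possible exactly when $X\in T_{i+1}$, $y\in T_i$, $X|_a\ne y$ and $y<N_i-1$. It replaces $y$ by $y+1$. Therefore $U_{a,i}$, $U'_{a,i}$ and $\sy{ge}_{a,i}$ are safe, and
\[
\Rel(\sy{ge}_{a,i})=\{(X,y)\in T_{i+1}\times T_i\mid X|_a\ge y\}.
\]
The same argument applies to $V_{a,i}$, $V'_{a,i}$ and $\sy{le}_{a,i}$, with $X|_a\le y$. So $\sy{pr}_{a,i}$ is safe, and $\Rel(\sy{pr}_{a,i})=\{(X,X|_a)\mid X\in T_{i+1}\}$. Derivations that get stuck produce values whose root is not $g$, and these contribute no pairs.

It follows that $\sy{suc}_{i+1}$ is safe. The first rule for $H$ yields exactly the pairs $(b(x,y),b(x,y+1))$. The second yields exactly the pairs $(b(x,N_i-1),b(x+1,0))$. Together these form the successor relation of $T_{i+1}$.
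\end{proof}

Now let $M$ be a deterministic three-counter machine with at most $K$ states, initial state $q_0$ and halting state $q_f$. We use each state as a symbol of arity $4$. Its arguments are three counters in $T_K$ and a clock in $T_{K+2}$. Write $\bar x$ for $x_1,x_2,x_3$, and $\bar x[j/y]$ for this list with $y$ in place of $x_j$. For each state $q\ne q_f$, add
\[
q(\bar x,t)\to\hat q(\bar x,t,\sy{suc}_K,\sy{min}_K,\sy{suc}_{K+2}).
\]
If $q$ increments counter $j$ and goes to $p$, add
\[
\hat q(\bar x,t,g(x_j,y),z,g(t,t'))\to p(\bar x[j/y],t').
\]
If $q$ goes to $p$ when counter $j$ is zero, and otherwise decrements it and goes to $p'$, add
\begin{align*}
\hat q(\bar x,t,y,x_j,g(t,t'))&\to p(\bar x,t'),\\
\hat q(\bar x,t,g(y,x_j),z,g(t,t'))&\to p'(\bar x[j/y],t').
\end{align*}
Finally, add the \emph{restart rule}
\[
q_f(\bar x,t)\to q_0(\sy{min}_K,\sy{min}_K,\sy{min}_K,\sy{min}_{K+2}).
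\]
The resulting TRS $R_M$ is right-flat and right-linear, and it can be constructed in polynomial time. The proof of Lemma~\ref{l:succ} is unaffected by the added rules.

\begin{lemma}\label{l:machine}
$R_M$ is innermost non-terminating if and only if $M$ halts from zero counters while keeping all counters below $N_K$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:succ}, every passage from $q$ through $\hat q$ to another state symbol requires the clock to lie in $T_{K+2}$, and increments it. When the counters lie in $T_K$, such a passage performs exactly one step of $M$. It is possible unless a counter or the clock would overflow.

$\Leftarrow$: The halting run repeats no configuration, so it has fewer than $KN_K^3\le N_K^4=N_{K+2}$ steps. It can thus be simulated from the right-hand side of the restart rule, after which that rule applies again.

$\Rightarrow$: Some symbol is not safe, and by Lemma~\ref{l:succ} it is one of the symbols $q$ or $\hat q$. Take an infinite derivation from a term with this root and normal arguments. All created constants are safe, so there are infinitely many root steps. Because of the clock, infinitely many of them use the restart rule. The part between two consecutive restarts simulates a halting run of $M$ from zero counters with all counters in $T_K$.
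\end{proof}

\begin{thm}\label{t:innermost}
Innermost termination of right-shallow right-linear TRS modulo permutative theories is EXPSPACE-complete. It is EXPSPACE-hard already for right-flat right-linear TRS with no equations, no collapsing rules, and arities at most $7$.
\end{thm}
\begin{proof}
Hardness follows from Lemma~\ref{l:machine} and Fact~\ref{f:counter}, since EXPSPACE is closed under complement.

For the upper bound, we run the search of~\cite{BGHT} nondeterministically. By Lemmas~\ref{l:dichotomy} and~\ref{l:generated}, a non-terminating system is non-terminating from a ground flat term. By Fact~\ref{f:source}(a), such a term is non-terminating exactly when it reaches a term of height greater than $n+1$, or reaches a strict cycle through terms of height at most $n+1$.

We guess the ground flat term and such a derivation, storing only the current term and the first term of the cycle. A step increases the height by at most one, so these terms have exponential size. Normality of a subterm is tested by a search through its $E$-class, whose members have the same height. By Savitch's theorem, the whole procedure takes exponential space.
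\end{proof}

\section{Conclusions}

The three problems shown decidable in~\cite{BGHT} now have matching upper and lower bounds. Modulo permutative theories, termination of right-shallow right-linear TRS and innermost termination of shallow TRS are PSPACE-complete, while innermost termination of right-shallow right-linear TRS is EXPSPACE-complete. Termination remains decidable when the permutative theory is replaced by any right-shallow right-linear TRS. We have not determined the complexity of this last problem, nor that of the dependency pair classes of~\cite{USS}.

\end{document}
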